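\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sa}{\mathrm{sa}}
\DeclareMathOperator{\LSC}{LSC}
\DeclareMathOperator{\dist}{dist}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\modulus}[1]{\lvert #1 \rvert}
\newcommand{\inner}[2]{(#1 \mid #2)}
\setlist[enumerate]{label=\upshape(\alph*)}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{examples}[definition]{Examples}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
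\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Limits of increasing nets]{Limits of increasing nets in ordered Banach spaces -- a solution of the Akemann--Pedersen problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an ordered Banach space $X$, let $X^m$ be the set of weak* limits in $X''$ of bounded increasing nets in $X$. The question whether this set is norm closed for every $C^*$-algebra goes back to work of Akemann and Pedersen from 1973. Brown gave a positive answer for separable algebras. We solve this problem and several related ones:

(i) The answer is positive for all $C^*$-algebras of density at most $\aleph_1$, and there is a counterexample of density $\aleph_2$. The least density of a $\sigma$-unital counterexample is $\max\{\aleph_2,\frb\}$.

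(ii) For $\calL(\ell^2) \otimes \calK(\ell^2)$, a positive answer is equivalent to the continuum hypothesis.

(iii) Pedersen's universally measurable elements form the self-adjoint part of a $C^*$-algebra in the separable case, but need not form a Jordan algebra at density $\aleph_1$.

(iv) We answer three questions of Gl\"uck on Dini's theorem and the Levi property.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Increasing nets and semicontinuity}

Two facts govern increasing nets of continuous functions on a compact space. If the limit is continuous, then the convergence is uniform by Dini's theorem. In general the limit is lower semicontinuous, and every lower semicontinuous function is such a limit.

Both statements make sense in an ordered Banach space $X$. Gl\"uck \cite{Glueck} studied the first one, together with other criteria for increasing nets to converge in $X$, and asked how much of the Banach lattice theory survives without lattice operations. We are mainly concerned with the second one. Let $X^m \subseteq X''$ be the set of weak* limits of norm bounded increasing nets in $X$. Let $\LSC(X)$ consist of those elements of $X''$ that are weak* lower semicontinuous on
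\[
	Q := \{\varphi \in X'_+ \mid \norm{\varphi} \le 1\}.
\]
The set $\LSC(X)$ is norm closed and contains $X^m$. Are the two sets equal? This is so for Banach lattices and for order unit spaces.

For the self-adjoint part of a $C^*$-algebra $A$, Akemann and Pedersen proved that
\begin{equation}
	\label{eq:AP}
	\LSC(A) \text{ is the norm closure of } A^m;
\end{equation}
see \cite[Theorem~2.1]{AP} or \cite[3.11.2]{PedersenBook}. Their work left open whether the closure is needed, i.e.\ whether $A^m$ is always norm closed. Brown showed that $A^m$ is closed if $A$ is separable \cite[Corollary~3.25]{Brown88}. For $\sigma$-unital $A$ he later proved that $h \in \LSC(A)$ belongs to $A^m$ provided that $h \ge a + \delta \one$ for some $a \in A_\sa$ and $\delta > 0$ \cite{Brown15}. The general question is recorded as open in \cite[Note~2.9]{Bearden}, and we know of no later progress.

\subsection*{Contributions}

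Our main result is that the answer is negative, together with the exact size at which it becomes negative. The table lists the least density of a space $X$ in the given class for which $X^m$ is not norm closed. All entries are theorems of ZFC.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
	class & least density & reference \\ \hline
	$C^*$-algebras & $\aleph_2$ & \ref{thm:aleph-one}, \ref{thm:counter}(b) \\
	$\sigma$-unital $C^*$-algebras & $\max\{\aleph_2,\frb\}$ & \ref{thm:regulator}, \ref{thm:aleph-one}, \ref{thm:counter}(c) \\
	spaces with normal generating cone & $\aleph_1$ & \ref{thm:regulator}, \ref{exa:aleph-one}
\end{tabular}
\end{center}

The obstruction is not confined to specially constructed algebras. For $\ell^\infty \otimes \calK(\ell^2)$ and for $\calL(\ell^2) \otimes \calK(\ell^2)$ the problem has a positive answer if and only if the continuum hypothesis holds. The same is true for $\calL(\ell^2)$ itself if one considers nets of positive elements (Corollary~\ref{cor:ch}).

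Second, we consider Pedersen's universally measurable elements, which are defined by approximation from above by $A^m$ and from below by $-A^m$. The question whether they form a Jordan algebra goes back to \cite{Pedersen72}. We show that they do for separable $A$, but not in general (Theorem~\ref{thm:measurable}).

Third, we return to convergence within $X$ and answer Open Problems~2.5, 6.2 and~6.5 of \cite{Glueck} (Theorem~\ref{thm:dini} and Example~\ref{exa:oc}). This part is independent of the others.

\subsection*{Notation and terminology}

An \emph{ordered Banach space} is a real Banach space $X$ with a closed cone $X_+$. The spaces $X'$ and $X''$ carry the dual orders and we regard $X$ as a subspace of $X''$. Except in Section~\ref{sec:dini}, \emph{all cones are assumed to be normal and generating}. Then $Q$ spans $X'$, and there is a constant $C$ such that $0 \le x \le y$ implies $\norm{x} \le C\norm{y}$ and such that each $x \in X$ has a positive majorant of norm at most $C\norm{x}$; see \cite[Chapter~2]{AT}.

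For $y \in X''$ put $\rho(y) := \sup_{\varphi \in Q} \langle y,\varphi\rangle$. The function $\rho$ is sublinear and increasing, it satisfies $0 \le \rho(y) \le \norm{y}$, and $\rho(y) = 0$ if and only if $y \le 0$. By the Hahn--Banach theorem,
\begin{equation}
	\label{eq:dist}
	\rho(x) = \dist(x,-X_+) \qquad \text{for } x \in X.
\end{equation}
Hence $\norm{x} \le C\rho(x)$ for $x \in X_+$, and every $x \in X$ with $\rho(x) < \varepsilon$ has a positive majorant of norm at most $C\varepsilon$.

We write $X_+^m$ for the set of weak* limits of bounded increasing nets in $X_+$, and $\LSC_+(X) := \LSC(X) \cap X''_+$. For $h \in X''$ let $M(h) := \{a \in X \mid a \le h\}$. Suppose that $D \subseteq M(h)$ is upwards directed and has pointwise supremum $h$ on $Q$. Then each tail $\{d \in D \mid d \ge d_0\}$ is a bounded increasing net with weak* limit $h$, so $h \in X^m$.

For a $C^*$-algebra $A$ these notions refer to $X = A_\sa$. The algebra is \emph{$\sigma$-unital} if it has an increasing sequence of positive contractions as an approximate unit. We abbreviate $\calK := \calK(\ell^2)$. The \emph{density} of a Banach space is the least cardinality of a dense subset. The \emph{bounding number} $\frb$ is the least cardinality of a family in $\bbN^\bbN$ such that no single function eventually dominates each of its members. One has $\aleph_1 \le \frb \le \frc := 2^{\aleph_0}$.

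\section{Approximation from below}

In a Banach lattice the set $M(h)$ is stable under finite suprema. In general it is directed only up to small errors. These errors can be absorbed if a single vector controls all of them, which leads to the following result. Part~(a) extends Brown's theorem to ordered Banach spaces, and part~(b) is classical.

\begin{theorem}
	\label{thm:regulator}
	One has $X^m = \LSC(X)$ in each of the following cases:
	\begin{enumerate}
		\item $X$ is separable.
		\item $X_+$ has an interior point.
		\item $X = A_\sa$ for a $\sigma$-unital $C^*$-algebra $A$ of density less than $\frb$.
	\end{enumerate}
\end{theorem}

We need a lemma. Its first step is Mokobodzki's separation argument, cf.\ \cite[Section~I.1]{Alfsen}. For $C^*$-algebras, results of this kind are in \cite[Section~3]{Brown88}.

\begin{lemma}
	\label{lem:minorants}
	Let $h \in \LSC(X)$.
	\begin{enumerate}
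		\item If $a \in X$ and $\rho(a-h) < \delta$, then $\dist(a,M(h)) < 2\delta$.
		\item Let $F \subseteq M(h)$ be finite, $\varphi_0 \in Q$ and $\varepsilon > 0$. There is $c \in M(h)$ with $\varphi_0(c) > h(\varphi_0) - \varepsilon$ and $\rho(a-c) < \varepsilon$ for all $a \in F$.
	\end{enumerate}
	In particular, $h$ is the pointwise supremum of $M(h)$ on $Q$.
\end{lemma}

\begin{proof}
	Let $\delta,\eta > 0$, let $\varphi_0 \in Q$, and let $F \subseteq X$ be finite with $\rho(a-h) < \delta$ for all $a \in F$. We first find $b \in X$ such that
	\begin{equation}
		\label{eq:separation}
		\rho(b-h) < \eta, \qquad \varphi_0(b) > h(\varphi_0) - \eta, \qquad \rho(a-b) < \delta \quad (a \in F).
	\end{equation}
	Give $X'$ the weak* topology. Let $G \subseteq Q \times \bbR$ be the convex hull of the points $(0,-\eta)$ and $(\varphi_0,h(\varphi_0)-\eta)$ and of the graphs of $\varphi \mapsto \varphi(a) - \delta$ for $a \in F$. This set is compact. Since $h$ is affine, $G$ is disjoint from the epigraph of $h|_Q$, which is closed and convex. So a closed hyperplane strictly separates the two sets. It separates $(0,-\eta)$ from $(0,0)$ and is therefore the graph of a function $\varphi \mapsto \varphi(b) + s$ with $b \in X$ and $-\eta < s < 0$. This $b$ satisfies~\eqref{eq:separation}.

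	(a) Put $a_0 := a$ and suppose that $\rho(a_n - h) < 2^{-n}\delta$. By~\eqref{eq:separation} there is $b$ with $\rho(a_n - b) < 2^{-n}\delta$ and $\rho(b-h) < 2^{-n-1}\delta$. By~\eqref{eq:dist} there is $a_{n+1} \le b$ with $\norm{a_{n+1} - a_n} < 2^{-n}\delta$, and then $\rho(a_{n+1} - h) < 2^{-n-1}\delta$. The limit of $(a_n)$ lies in $M(h)$ and has distance less than $2\delta$ from $a$.

	(b) Use~\eqref{eq:separation} with $\delta = \eta = \varepsilon/3$ and apply~(a) to $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regulator}]
	Let $h \in \LSC(X)$ and let $S$ be a dense subset of $M(h)$ whose cardinality is at most the density of $X$. Fix $a,b \in S$. By the lemma there are $c_n \in S$ and $z_n \in X_+$ with $\norm{z_n} \le 4^{-n}$ and $a,b \le c_n + z_n$. The vector $u_{a,b} := \sum_n 2^n z_n$ thus satisfies
	\[
		a,b \le c_n + 2^{-n} u_{a,b} \qquad \text{for all } n.
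	\]
	Suppose there is $e \in X_+$ such that each $u_{a,b}$ is dominated by a multiple of $e$. For $\delta > 0$ and large $n$, both $a - \delta e$ and $b - \delta e$ are then dominated by $c_n - \frac{\delta}{2}e$. So $\{a - \delta e \mid a \in S,\ \delta > 0\}$ is upwards directed. Its pointwise supremum is $h$, whence $h \in X^m$.

	It remains to find $e$. In case~(a) take a convergent sum of strictly positive multiples of the countably many vectors $u_{a,b}$. In case~(b) take an interior point of $X_+$.

	In case~(c) let $(w_n)$ be an increasing approximate unit and let $Y$ be the set of all square roots $u_{a,b}^{1/2}$. For each $y \in Y$ the numbers $\norm{y(\one - w_n)y}$ decrease to $0$. As $\modulus{Y} < \frb$, there are $n_1 < n_2 < \dots$ such that every $y \in Y$ satisfies $\norm{y(\one - w_{n_k})y} \le 4^{-k}$ for all but finitely many $k$. Put $d_0 := w_{n_1}$, $d_k := w_{n_{k+1}} - w_{n_k}$ and $e := \sum_{k \ge 0} 2^{-k} d_k$. For $y \in Y$ one has $y = \sum_k y d_k$ and $\lambda_y := \sum_k 2^k \norm{y d_k y} < \infty$. In a faithful representation of $A$, the Cauchy--Schwarz inequality gives
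	\[
		\norm{y\xi}^2 \le \Big( \sum_k \norm{y d_k^{1/2}} \, \norm{d_k^{1/2}\xi} \Big)^2 \le \lambda_y \inner{\xi}{e\xi}
	\]
	for all vectors $\xi$. Hence $y^2 \le \lambda_y e$.
\end{proof}

\section{A theorem on spaces of density $\aleph_1$}

In a space such as $c_0(\omega_1)$ no single vector controls uncountably many errors. To get beyond the separable case we will instead correct the errors one at a time. This requires the following property.

\begin{definition}
	The space $X$ has \emph{stable order intervals} if for all $R,\varepsilon > 0$ there is $\delta > 0$ such that $\dist(b,[0,c]) < \varepsilon$ whenever $b,c \in X_+$, $\norm{b} \le R$ and $\rho(b-c) < \delta$.
\end{definition}

\begin{example}
	Every $C^*$-algebra has stable order intervals, by a standard computation. If $b,c \ge 0$ and $\rho(b-c) < \delta$, then $b \le c + \delta\one$. With $t := c^{1/2}(c+\delta\one)^{-1/2}$ we get $0 \le tbt \le c$ and
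	\[
		\norm{(\one-t)b^{1/2}}^2 \le \norm{(\one - t)^2(c+\delta\one)} \le \sup_{s \ge 0}\big(\sqrt{s+\delta} - \sqrt{s}\big)^2 = \delta.
	\]
	Hence $b - tbt = (\one-t)b + tb(\one-t)$ has norm at most $2\sqrt{\delta\norm{b}}$.
\end{example}

\begin{theorem}
	\label{thm:aleph-one}
	Let $X$ have stable order intervals and density at most $\aleph_1$. Then $X^m = \LSC(X)$ and $X_+^m = \LSC_+(X)$.

	In particular, $A^m$ and $A_+^m$ are norm closed for every $C^*$-algebra $A$ of density at most $\aleph_1$.
\end{theorem}

In the next two lemmas, $X$ has stable order intervals and $h \in \LSC(X)$. The first one shows that one of the approximate inequalities in Lemma~\ref{lem:minorants}(b) can be made exact.

\begin{lemma}
	\label{lem:one-exact}
	For all $a,g \in M(h)$ and $\varepsilon > 0$ there is $c \in M(h)$ with $c \ge a$ and $\rho(g-c) < \varepsilon$.
\end{lemma}

\begin{proof}
	After subtracting $a$ we may assume that $a = 0$. We use the following observation~$(*)$: for $v \in M(h)$ and $\eta > 0$ there is $w \in X_+$ with $\rho(w-h) < \eta$ and $\rho(v-w) < 2\eta$. Indeed, apply Lemma~\ref{lem:minorants}(b) to $\{0,v\}$ and $\eta$. By~\eqref{eq:dist} the resulting vector has distance less than $\eta$ from $X_+$.

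	Every $b \in X_+$ with $\rho(b-h) \le 1$ has norm at most $R := C(\norm{h}+1)$. Choose $\delta_n \downarrow 0$ with $\delta_1 \le \min\{1,\varepsilon/4\}$ such that $4\delta_n$ has the property in the definition of stability for $R$ and $2^{-n-1}\varepsilon$. By~$(*)$ there is $b_1 \in X_+$ with $\rho(b_1-h) < \delta_1$ and $\rho(g-b_1) < \varepsilon/2$.

	Let $b_n \in X_+$ with $\rho(b_n-h) < \delta_n$ be given. Lemma~\ref{lem:minorants}(a) yields $v \in M(h)$ with $\norm{b_n - v} < 2\delta_n$. Then~$(*)$ yields $w \in X_+$ with $\rho(w-h) < \delta_{n+1}$ and $\rho(b_n - w) < 4\delta_n$. By stability there is $b_{n+1} \in [0,w]$ with $\norm{b_{n+1} - b_n} < 2^{-n-1}\varepsilon$, and we have $\rho(b_{n+1}-h) < \delta_{n+1}$. The limit $c$ of $(b_n)$ has the required properties.
\end{proof}

\begin{lemma}
	\label{lem:extension}
	Let $(a_n)$ be an increasing sequence in $M(h)$, let $g \in M(h)$ and $\varepsilon > 0$. There is an increasing sequence $(b_n)$ in $M(h)$ with $b_n \ge a_n$ for all $n$ and $\rho(g-b_1) < \varepsilon$.
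\end{lemma}

\begin{proof}
	Call $(b_1,\dots,b_k)$ a \emph{chain} if $b_1 \le \dots \le b_k$ and $b_n \ge a_n$ for all $n \le k$.
	\smallskip

	\emph{Step~1:} For each chain $(b_1,\dots,b_k)$ and each $\eta > 0$ there is $\delta > 0$ with the following property: if $c \ge a_k$ and $\rho(b_k - c) < \delta$, then there is a chain $(b'_1,\dots,b'_k)$ with $b'_k \le c$ and $\norm{b'_n - b_n} < \eta$ for all $n \le k$.

	For $k = 1$ this is stability, applied to $b_1 - a_1$ and $c - a_1$. Let $k > 1$ and let $\delta'$ work for $(b_1,\dots,b_{k-1})$ and $\eta$. If $\delta$ is small enough, stability gives $b'_k \in [a_k,c]$ with $\norm{b'_k - b_k} < \min\{\eta,\delta'\}$. Then $b'_k \ge a_{k-1}$ and $\rho(b_{k-1} - b'_k) < \delta'$. So the induction hypothesis, with $b'_k$ in place of $c$, provides the other entries.
	\smallskip

	\emph{Step~2:} We construct chains $(b^k_1,\dots,b^k_k)$ in $M(h)$ for all $k$.

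	Lemma~\ref{lem:one-exact} gives $b^1_1 \in M(h)$ with $b^1_1 \ge a_1$ and $\rho(g - b^1_1) < \varepsilon/2$. Given the $k$-th chain, take $\delta$ from Step~1 for $\eta = 2^{-k-1}\varepsilon$. Lemma~\ref{lem:one-exact} gives $c \in M(h)$ with $c \ge a_{k+1}$ and $\rho(b^k_k - c) < \delta$. Perturb the chain as in Step~1 and append $c$ to obtain the next chain.

	For each $n$ the limit $b_n := \lim_k b^k_n$ exists, and $\norm{b_1 - b^1_1} \le \varepsilon/2$. As the cones are closed, $(b_n)$ has all the claimed properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aleph-one}]
	Let $h \in \LSC(X)$ and $a \in M(h)$; if $h \ge 0$, take $a = 0$. Let $S$ be dense in $M(h)$ with $\modulus{S} \le \aleph_1$, and let $(g_\alpha,n_\alpha)_{\alpha < \omega_1}$ run through $S \times \bbN$. We define an increasing family of countable upwards directed sets $D_\alpha \subseteq M(h)$ for $\alpha < \omega_1$. Put $D_0 := \{a\}$ and take unions at limit ordinals. Being countable and directed, $D_\alpha$ contains a cofinal increasing sequence $(a_n)$. Apply Lemma~\ref{lem:extension} to this sequence, to $g_\alpha$ and to $\varepsilon = 1/n_\alpha$, and set $D_{\alpha+1} := D_\alpha \cup \{b_n \mid n \in \bbN\}$.

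	The union of all $D_\alpha$ is upwards directed and contains $a$. On $Q$ it has the same pointwise supremum as $S$, namely $h$. Its tail above $a$ is the required net.
\end{proof}

\section{Counterexamples and the continuum hypothesis}

We now show that none of the cardinal bounds in the preceding sections can be improved.

\begin{theorem}
	\label{thm:counter}
	There are compact spaces $K_1,K_2$ and a locally compact space $L$ with the following properties:
	\begin{enumerate}
		\item $A = C(K_1;M_2)$ has density $\aleph_2$, and $A_+^m$ is not norm closed.
		\item $A = C_0(L;M_2)$ has density $\aleph_2$, and $A^m$ is not norm closed.
		\item $A = C(K_2;\calK)$ is $\sigma$-unital and has density $\max\{\aleph_2,\frb\}$, and $A^m$ is not norm closed.
	\end{enumerate}
\end{theorem}

We start with three general observations.

\begin{lemma}
	\label{lem:general}
	\leavevmode
	\begin{enumerate}
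		\item Let $(g_j)$ be a bounded net in $X$ with $\rho(g_j - g_{j'}) \le \varepsilon_j$ for all $j' \ge j$, where $\varepsilon_j \to 0$. Then $(g_j)$ converges weak* to an element of $\LSC(X)$.
		\item If $X_+$ has an interior point, then $\LSC_+(X)$ is the norm closure of $X_+^m$.
		\item If $X_+^m$ is not norm closed, then neither is $Y^m$, where $Y := c_0(\omega_1;X)$ is the $c_0$-sum of $\aleph_1$ copies of $X$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	(a) For $\varphi \in Q$ one has
	$\limsup_j \varphi(g_j) \le \sup_j (\varphi(g_j) - \varepsilon_j) \le \liminf_j \varphi(g_j)$.
	So the limit exists and is, on $Q$, a supremum of continuous functions.

	(b) Let $u$ be an interior point of $X_+$ and $h \in \LSC_+(X)$. By Theorem~\ref{thm:regulator}(b), $h$ is the limit of a bounded increasing net $(a_i)$. For $\delta > 0$ the relatively open sets $\{\varphi \in Q \mid \varphi(a_i) > -\delta\}$ increase and cover the compact set $Q$. Hence $\dist(a_i,X_+) = \rho(-a_i) \to 0$. For each $\varepsilon > 0$ the net $(a_i + \varepsilon u)$ is therefore eventually positive, so $h + \varepsilon u \in X_+^m$.

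	(c) Let $h \notin X_+^m$ be in the closure of $X_+^m$. A constant family in $Y'' = \ell^\infty(\omega_1;X'')$ with value in $X_+^m$ belongs to $Y^m$, as one sees by truncating to finite sets of coordinates. So the constant family with value $h$ is in the closure of $Y^m$. Suppose that it is the limit of a bounded increasing net $(a_i)$ in $Y$. Fix $i_0$ and a coordinate $\gamma$ with $a_{i_0}(\gamma) = 0$. Then $(a_i(\gamma))_{i \ge i_0}$ is a positive increasing net with limit $h$, a contradiction.
\end{proof}

A \emph{grid} on a compact Hausdorff space $K$ consists of three families of clopen sets,
\[
	(R_\alpha)_{\alpha < \omega_1}, \qquad (S_\beta)_{\beta < \omega_2}, \qquad (D_k)_{k \in \bbN},
\]
such that the sets within each family are pairwise disjoint and all intersections $R_\alpha \cap S_\beta \cap D_k$ are non-empty. We denote the unions of the three families by $U$, $V$ and $W$, respectively.

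Fix a grid, a complex Hilbert space $H$, a unit vector $e \in H$ and unit vectors $u_k \perp e$ for $k \in \bbN$. For $v \in H$ let $[v]$ denote the positive operator $\xi \mapsto \inner{v}{\xi}v$. Define
\[
	p_\pm(t) :=
	\begin{cases}
		[e \pm \frac{1}{k}u_k], & t \in D_k, \\
		[e], & t \notin W,
	\end{cases}
	\qquad
	h(t) :=
	\begin{cases}
		\one_U(t)p_+(t) + \one_V(t)p_-(t), & t \in W, \\
		\one_{U \cup V}(t)[e], & t \notin W.
	\end{cases}
\]
Since $\norm{p_\pm(t) - [e]} \le 3/k$ on $D_k$, the functions $p_\pm$ belong to $A := C(K;\calK(H))$. Note that $h = p_+$ on $U \setminus V$ and $h = p_-$ on $V \setminus U$.

The function $h$ comes from an element of $\LSC_+(A)$. To see this, consider triples $j = (U',V',N)$, ordered componentwise, where $U'$ is a finite union of sets $R_\alpha$, $V'$ is a finite union of sets $S_\beta$, and $N \in \bbN$. With $W' := D_1 \cup \dots \cup D_N$ put
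\[
	g_j := \one_{W'}\big(\one_{U'}p_+ + \one_{V'}p_-\big) + \one_{(U' \cup V') \setminus W'}[e] \in A_+.
\]
Then $\norm{g_j} \le 4$ and $g_j \le g_{j'} + \frac{3}{N}\one$ for $j' \ge j$. By Lemma~\ref{lem:general}(a) the net converges to an element of $\LSC_+(A)$. For each $t$ we eventually have $g_j(t) = h(t)$, so the normal extension of the evaluation at $t$ maps this element to $h(t)$. We denote it by $h$, too.

The following lemma is the core of the construction. Its counting argument is the one behind the non-normality of the Tychonoff plank and behind Kuratowski's characterization of the alephs \cite{Kuratowski}. A similar change between $\aleph_1$ and $\aleph_2$ is known in the theory of dimension groups \cite{Wehrung}.

\begin{lemma}
	\label{lem:obstruction}
	Let $I \subseteq \bbN$ be infinite. There is no increasing net $(a_i)$ in $A_\sa$ such that $a_i(t) \to h(t)$ in the weak operator topology for all $t \in K$ and
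	\begin{equation}
		\label{eq:lower}
		\inner{u_k}{a_i(t)u_k} \ge -k^{-2} \qquad \text{for all } i, \text{ all } k \in I \text{ and all } t \in D_k.
	\end{equation}
\end{lemma}

\begin{proof}
	Suppose that $(a_i)$ is such a net; then $a_i(t) \le h(t)$ for all $i$ and $t$. Put $\varepsilon := 1/25$. Say that $a \in A_\sa$ \emph{fits $p_\pm$ at $t$} if
	\[
		a(t) \le p_\pm(t) \qquad \text{and} \qquad \inner{e}{a(t)e} \ge 1 - \varepsilon.
	\]
	The points at which this holds form the zero set of a continuous real function. So the points at which it fails form a $\sigma$-compact set.
	\smallskip

	\emph{Step~1:} There are $\alpha$, $\beta$ and members $a,b$ of the net such that $a$ fits $p_+$ and $b$ fits $p_-$ at every point of $R_\alpha \cap S_\beta$.

	Let $\alpha < \omega_1$. On the compact set $R_\alpha \setminus V$ we have $h = p_+$, so the continuous functions $\inner{e}{a_i(\cdot)e}$ increase to $1$ there. By Dini's theorem, some $a_{i(\alpha)}$ fits $p_+$ on $R_\alpha \setminus V$. The set of points in $R_\alpha$ at which it does not fit $p_+$ is a $\sigma$-compact subset of $V$. Hence it meets only countably many of the disjoint open sets $S_\beta$. As there are only $\aleph_1$ indices $\alpha$, we find $\beta < \omega_2$ such that $a_{i(\alpha)}$ fits $p_+$ on $R_\alpha \cap S_\beta$ for every $\alpha$.

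	In the same way, some member $b$ of the net fits $p_-$ on $S_\beta \setminus U$, and thus on $R_\alpha \cap S_\beta$ for all but countably many $\alpha$. Choose such an $\alpha$ and put $a := a_{i(\alpha)}$.
	\smallskip

	\emph{Step~2:} No member $c$ of the net dominates both $a$ and $b$.

	Assume that $c$ does. Outside $W$ we have $\inner{e}{c(t)e} \le \inner{e}{h(t)e} \le 1$. So the compact set on which $\inner{e}{c(t)e} \ge 1 + \varepsilon$ lies in $W$ and meets only finitely many $D_k$. Choose $k \in I$ such that it does not meet $D_k$, and choose $t \in R_\alpha \cap S_\beta \cap D_k$. Evaluate the identity
	\[
		p_+ - p_- = (p_+ - a) - (c - a) + (c - b) - (p_- - b)
	\]
	at $t$. Each of the four brackets gives a positive operator $T$ with $\inner{e}{Te} \le 2\varepsilon$. From $c(t) \le p_+(t) + p_-(t)$ and~\eqref{eq:lower} we also get $\inner{u_k}{Tu_k} \le 3k^{-2}$. The Cauchy--Schwarz inequality yields $\modulus{\inner{e}{Tu_k}} \le \sqrt{6\varepsilon}/k$. Therefore
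	\[
		\frac{2}{k} = \inner{e}{(p_+(t) - p_-(t))u_k} \le \frac{4\sqrt{6\varepsilon}}{k} < \frac{2}{k},
	\]
	which is absurd. This proves Step~2, which contradicts the directedness of the net.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
	(a) Let $K$ be any compact space with a grid and let $H = \bbC^2$. Positive nets satisfy~\eqref{eq:lower}, so $h \in \LSC_+(A) \setminus A_+^m$ for $A = C(K;M_2)$. By Lemma~\ref{lem:general}(b), $A_+^m$ is not closed.

	Now let $K_1$ be the product of the one-point compactifications of three discrete sets of cardinalities $\aleph_1$, $\aleph_2$ and $\aleph_0$. The preimages of the isolated points under the three projections form a grid, and $C(K_1;M_2)$ has density $\aleph_2$.

	(b) Let $L$ be the disjoint union of $\aleph_1$ copies of $K_1$ and apply Lemma~\ref{lem:general}(c).

	(c) Let $K$ be any compact space with pairwise disjoint clopen subsets $T_\gamma$, $\gamma < \frb$, each of which carries a grid. Choose functions $f_\gamma \in \bbN^\bbN$ such that no single function eventually dominates each of them. Let $(e_n)_{n \ge 0}$ be an orthonormal basis of $H = \ell^2$. Carry out the above construction on $T_\gamma$ with
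	\[
		e := e_0, \qquad u_k := e_{f_\gamma(k)},
	\]
	and extend by zero. This gives mutually orthogonal elements $h_\gamma \in \LSC_+(A)$ of norm at most $4$, where $A = C(K;\calK)$. Their sum $h$ is the supremum of the finite partial sums, so $h \in \LSC(A)$.

	Suppose that $h$ is the limit of a bounded increasing net $(a_i)$ in $A_\sa$. After passing to a tail, the net has a smallest member $a$. The range of $a$ is a norm compact subset of $\calK$, so $\inner{e_n}{a(t)e_n} \to 0$ uniformly in $t$. Choose $f \in \bbN^\bbN$ with $\inner{e_n}{a(t)e_n} \ge -k^{-2}$ for all $n \ge f(k)$ and $t \in K$. For some $\gamma$ the set $I := \{k \mid f_\gamma(k) \ge f(k)\}$ is infinite. The restriction of the net to $T_\gamma$ then satisfies~\eqref{eq:lower}, contrary to Lemma~\ref{lem:obstruction}. Hence $h \notin A^m$, and $A^m$ is not closed by~\eqref{eq:AP}.

	Finally, let $K_2$ be the product of $K_1$ with the one-point compactification of a discrete set of cardinality $\frb$.
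\end{proof}

To transfer these examples to familiar algebras we use the following lemma.

\begin{lemma}
	\label{lem:permanence}
	Let $\pi: A \to B$ be a positive linear map between $C^*$-algebras. Assume that $\pi$ has a positive linear right inverse or is a surjective ${}^*$-homomorphism. Then $A^m = \LSC(A)$ implies $B^m = \LSC(B)$, and $A_+^m = \LSC_+(A)$ implies $B_+^m = \LSC_+(B)$.
\end{lemma}

\begin{proof}
	The map $\pi''$ sends $A^m$ into $B^m$ and $A_+^m$ into $B_+^m$. So it suffices to lift each $h \in \LSC(B)$ to an element of $\LSC(A)$ that is positive if $h$ is. If $\iota$ is a positive right inverse, take $\iota''h$.

	In the second case write $A'' = B'' \oplus zA''$, where $z$ is the central projection that supports $\ker \pi$. Put $r := \norm{h}$ and consider $h \oplus rz$. Each $b \in M(h)$ has a self-adjoint lift $a \le r\one$. As $w$ runs through an approximate unit of $\ker\pi$, the elements $a + (r\one-a)^{1/2}w(r\one-a)^{1/2}$ of $A$ increase to $b \oplus rz$. By Lemma~\ref{lem:minorants}, $h \oplus rz$ is thus a pointwise supremum of elements of $A_\sa$ on $Q$, and hence lower semicontinuous.
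\end{proof}

\begin{corollary}
	\label{cor:ch}
	Let $B$ be a unital $C^*$-algebra of density $\frc$ that contains $\ell^\infty$ as a $C^*$-subalgebra. The following are equivalent:
	\begin{enumerate}[label=\upshape(\roman*)]
		\item The continuum hypothesis holds.
		\item $(B \otimes \calK)^m$ is norm closed.
		\item $(B \otimes M_2)_+^m$ is norm closed.
	\end{enumerate}
\end{corollary}

This applies to the Calkin algebra and to all infinite-dimensional von Neumann algebras with separable predual. For $B = \calL(\ell^2)$ one has $B \otimes M_2 \cong B$.

\begin{proof}
	By Theorem~\ref{thm:aleph-one}, (i) implies (ii) and (iii). Assume that (i) fails. Then $K_2$ is zero-dimensional of weight $\max\{\aleph_2,\frb\} \le \frc$, so it embeds into $\{0,1\}^\frc$. This cube is separable and hence a continuous image of $\beta\bbN$. So a closed set $K \subseteq \beta\bbN$ maps continuously onto $K_2$. The sets $T_\gamma$ and their grids pull back to $K$. By the proof of Theorem~\ref{thm:counter}, we have $A^m \ne \LSC(A)$ for $A = C(K) \otimes \calK$ and $A_+^m \ne \LSC_+(A)$ for $A = C(K) \otimes M_2$.

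	Now $C(K)$ is a quotient of $\ell^\infty$. Moreover, extending the coordinate functionals of $\ell^\infty$ to states of $B$ gives a completely positive map $B \to \ell^\infty$ with the inclusion as a right inverse. Tensor these maps with the identity on $\calK$ or $M_2$ and apply Lemma~\ref{lem:permanence} twice. In view of~\eqref{eq:AP} and Lemma~\ref{lem:general}(b), both (ii) and (iii) fail.
\end{proof}

\begin{examples}
	\leavevmode
	\begin{enumerate}
		\item There is a simple $\sigma$-unital counterexample of the least possible density $\kappa := \max\{\aleph_2,\frb\}$. Let $B$ be the tensor product of $\kappa$ copies of $M_2$. It has a conditional expectation onto its diagonal $C(\{0,1\}^\kappa)$, of which $C(K_2)$ is a quotient. By Lemma~\ref{lem:permanence}, $(B \otimes \calK)^m$ is not closed.

		\item A $C^*$-algebra $B$ is commutative if and only if $C_0(L;B)^m$ is closed. Indeed, for commutative $B$ we are dealing with a Banach lattice. Otherwise some irreducible representation $\sigma$ of $B$ acts on a space with two orthonormal vectors $\xi_1,\xi_2$. Kadison's transitivity theorem gives $x_1,x_2 \in B$ with $\sigma(x_i)\xi_j = \delta_{ij}\xi_1$. The compression of $\sigma$ to the span of $\xi_1,\xi_2$ is a positive map $B \to M_2$ with the positive right inverse $(m_{ij}) \mapsto \sum m_{ij}x_i^*x_j$. Apply both maps pointwise on $L$ and use Lemma~\ref{lem:permanence}.
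	\end{enumerate}
\end{examples}

Without stable order intervals, Theorem~\ref{thm:aleph-one} is false.

\begin{example}
	\label{exa:aleph-one}
	Order $\bbR^4$ by the closed generating cone spanned by the vectors $q_\pm := \frac12(1,0,0,\pm1)$ and $p(s) := (1,s,s^2,0)$ for $0 \le s \le 1$. Let $X$ be the space of convergent sequences in $\bbR^4$, with the sup norm and the pointwise order. Then $Y := c_0(\omega_1;X)$ has a normal generating cone and density $\aleph_1$, and $Y^m$ is not norm closed.
\end{example}

\begin{proof}
	Define $g_N \in X_+$ by $g_N(n) := p(1/n)$ for $n \le N$ and $g_N(n) := q_+$ for $n > N$. Since $q_+ \le q_+ + q_- = p(0)$, Lemma~\ref{lem:general}(a) shows that $(g_N)$ converges to some $h \in \LSC_+(X)$. Its values are $h(n) = p(1/n)$ and, at the limit functional, $h(\infty) = q_+$.

	For $0 < s \le 1$ the positive functional $x \mapsto s^2x_1 - 2sx_2 + x_3$ vanishes on the cone only along the ray through $p(s)$, so this ray is extreme. Hence, if $a \in X$ and $0 \le a \le h$, then $a(n)$ is a multiple of $p(1/n)$, and so $a(\infty) = \lambda p(0)$ with $\lambda \ge 0$. Positive vectors satisfy $x_4 \le x_1$, so $\lambda p(0) \le q_+$ forces $\lambda = 0$. Thus $h \notin X_+^m$, and Lemma~\ref{lem:general}(b) and~(c) give the claim.
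\end{proof}

\section{When do the universally measurable elements form an algebra?}

Let $A$ be a $C^*$-algebra. Following Pedersen \cite{Pedersen72}, an element $x \in A''_\sa$ is \emph{universally measurable} if for each state $\varphi$ and each $\varepsilon > 0$ there are $y,y' \in A^m$ with $-y' \le x \le y$ and $\varphi(y+y') < \varepsilon$. Let $\calU(A)$ denote the set of these elements. Pedersen left open whether $\calU(A)$ is a Jordan algebra. Brown \cite{Brown14} described the largest $C^*$-algebra that contains $A$ and has its self-adjoint part in $\calU(A)$. To our knowledge the question itself has not been answered.

We use the following facts from \cite[Sections~4.3 and~4.5]{PedersenBook}. The set $\calU(A)$ is a norm closed vector space. The monotone sequential closure of $A_\sa$ in $A''$ is contained in $\calU(A)$ and is the self-adjoint part of a $C^*$-algebra $\calB(A)$. For separable $A$, this algebra contains $\one$ and is closed under the bounded Borel functional calculus.

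\begin{theorem}
	\label{thm:measurable}
	\leavevmode
	\begin{enumerate}
		\item Let $A$ be separable. An element $x \in A''_\sa$ belongs to $\calU(A)$ if and only if for each state $\varphi$ there is a central projection $z \in \calB(A)$ with $\varphi(z) = 1$ and $zx \in \calB(A)$. Consequently, $\calU(A)$ is the self-adjoint part of a $C^*$-algebra.
		\item There are a $C^*$-algebra $A$ of density $\aleph_1$ and $x \in \calU(A)$ with $x^2 \notin \calU(A)$.
	\end{enumerate}
\end{theorem}

Part~(b) adapts the classical example of a scalarly null function with values in the unit sphere of a non-separable Hilbert space.

\begin{proof}
	(a) Write $\calB := \calB(A)$. The stated condition defines a ${}^*$-subalgebra of $A''$, so the last assertion follows from the first. The condition is sufficient, because $x$ lies between the elements $zx \pm \norm{x}(\one-z)$ of $\calU(A)$, which agree at $\varphi$.

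	Conversely, let $x \in \calU(A)$; we may assume that $x \ge \one$. Let $(w_n)$ be dense in the unitary group of the unitization of $A$ and put $\psi := \sum_n 2^{-n}\varphi(w_n^* \,\cdot\, w_n)$. By separability, each element of $A^m$ is the limit of an increasing sequence and so lies in $\calB$. Hence there are $k_j,d_j \in \calB_\sa$ with $0 \le x - k_j \le d_j$ and $\psi(d_j) \le 4^{-j}$. The elements $g_n := \one + \sum_{j=1}^n 2^jd_j$ satisfy $\psi(g_n) \le 2$, and their inverses decrease to some $c \in \calB$. Let $q$ be the support projection of $c$. By the Cauchy--Schwarz inequality,
	\[
		\psi(\one-q)^2 \le \psi\big((\one-q)g_n^{-1}(\one-q)\big)\,\psi(g_n) \to 0,
	\]
	so $\psi(\one-q) = 0$.

	From $c \le g_n^{-1}$ we get $c^{1/2}g_nc^{1/2} \le \one$ and thus $\norm{c^{1/2}(x-k_j)c^{1/2}} \le 2^{-j}$. Hence $c^{1/2}xc^{1/2} \in \calB$, and so $q_nxq_n \in \calB$ for the spectral projections $q_n := \one_{[1/n,1]}(c)$, which increase to $q$. The inverse of $q_nxq_n$ in the corner $q_nA''q_n$ belongs to $\calB$. In the universal representation its quadratic form is
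	\[
		\xi \mapsto \sup\{2\operatorname{Re}\inner{\xi}{\eta} - \inner{\eta}{x\eta} \mid \eta = q_n\eta\}.
	\]
	So these inverses increase to the inverse of $qxq$ in $qA''q$, and we conclude that $qxq \in \calB$.

	Finally, let $\one - z$ be the support projection of $\sum_n 2^{-n}w_n^*(\one-q)w_n$. By the density of $(w_n)$, this is the central support of $\one - q$. We have $z \in \calB$, $\varphi(z) = 1$ and $zx = zqxq \in \calB$.

	(b) Let $K := [0,1]^{\omega_1}$ and let $\mu$ be the Radon product of the Lebesgue measures. Put $N_\alpha := \{t \in K \mid t_\alpha = 0\}$ and $E_\alpha := N_\alpha \setminus \bigcup_{\beta < \alpha}N_\beta$. The $E_\alpha$ are pairwise disjoint Baire sets of measure zero. Let $H$ have an orthonormal basis that consists of $e$ and $(e_\alpha)_{\alpha < \omega_1}$, and put $A := C(K;\calK(H))$. The indicator functions of the $E_\alpha$ define orthogonal central projections $z_\alpha \in A''$. Let $v_\alpha \in A$ be the constant function with value $\xi \mapsto \inner{e}{\xi}e_\alpha$. Then $v := \sum_\alpha z_\alpha v_\alpha$ is a partial isometry in $A''$. We set $x := v + v^*$.

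	For finite $F \subseteq \omega_1$ the element $x_F := \sum_{\alpha \in F}z_\alpha(v_\alpha + v_\alpha^*)$ lies in $\calB(A)_\sa \subseteq \calU(A)$. For each $\varepsilon > 0$,
	\[
		\pm(x - x_F) \le \varepsilon[e] + \varepsilon^{-1}\sum_{\alpha \notin F}[e_\alpha].
	\]
	The right hand side is in $A^m$, and its value at a given state is at most $2\varepsilon$ if $F$ is large. Hence $x \in \calU(A)$.

	A Radon probability measure $\nu$ on $K$ defines the state $\varphi_\nu(a) := \int \inner{e}{a(t)e}\,\mathrm{d}\nu(t)$, and $\varphi_\nu(x^2) = \sum_\alpha\nu(E_\alpha)$. In particular, $\varphi_\mu(x^2) = 0$. Let $y \in A^m$ with $y \ge x^2$. The function $f(t) := \varphi_{\delta_t}(y) \ge 0$ is the limit of an increasing net of continuous functions, and $\varphi_\mu(y) = \int f\,\mathrm{d}\mu$ since $\mu$ is a Radon measure. We have $f \ge 1$ on every $N_\alpha$. So for each $\alpha$ the compact set $\{f \le 1/2\}$ is contained in $\{t \mid t_\alpha \ge 1/n_\alpha\}$ for some $n_\alpha \in \bbN$. Infinitely many of the $n_\alpha$ coincide, so this compact set is null. Thus $\varphi_\mu(y) \ge 1/2$ for all such $y$, which shows that $x^2 \notin \calU(A)$.
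\end{proof}

\section{Dini's theorem and order continuity}
\label{sec:dini}

In this section the closed cone $X_+$ is arbitrary. If it is normal, then weakly convergent increasing nets converge in norm \cite[Corollary~4.2]{Glueck}. Gl\"uck proved the converse when $X''_+$ is a cone, in particular for reflexive spaces \cite[Theorem~6.3]{Glueck}. He asked whether the converse always holds, and for a description of the spaces in which the sequential version is true \cite[Open Problems~6.2 and~6.5]{Glueck}.

\begin{theorem}
	\label{thm:dini}
	Let $X$ be an ordered Banach space.
	\begin{enumerate}
		\item If every norm bounded, increasing and weakly convergent net converges in norm, then $X_+$ is normal.
		\item Every increasing and weakly convergent sequence converges in norm if and only if the following holds: whenever $0 \le x_n \le u$ and $0 < \norm{x_n} \to \infty$, the sequence $(x_n/\norm{x_n})$ has a subsequence that is equivalent to the unit vector basis of $\ell^1$.
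	\end{enumerate}
	In particular, if $X$ contains no copy of $\ell^1$, then Dini's theorem for sequences is equivalent to normality.
\end{theorem}

\begin{proof}
	The cone fails to be normal if and only if there are $u$ and $(x_n)$ as in~(b) \cite[Theorem~2.40]{AT}. For such a sequence put $z_n := x_n/\norm{x_n}$. A norm cluster point $z$ of $(z_n)$ would satisfy $\norm{z} = 1$ and $0 \le z \le 0$, so there is none. After passing to a subsequence we may thus assume that $0 \le z_n \le 4^{-n}u$ and $\norm{z_n - z_m} \ge \delta > 0$ for $n \ne m$. Observe that
	\begin{equation}
		\label{eq:layers}
		-3 \cdot 4^{-k}u \le z_n - z_m - 2 \cdot 4^{-k}u \le -4^{-k}u \qquad \text{for } n,m \ge k.
	\end{equation}

	(a) Assume that $X_+$ is not normal. Let $F \subseteq X'$ be a non-empty finite set and $k := \modulus{F}$. As bounded sequences in $\bbR^k$ have cluster points, there are distinct $n,m \ge k$ with $\modulus{\varphi(z_n - z_m)} \le 1/k$ for all $\varphi \in F$. Put $y_F := z_n - z_m - 2 \cdot 4^{-k}u$. By~\eqref{eq:layers} the net $(y_F)$ is increasing. It is bounded and weakly null, but $\liminf_F\norm{y_F} \ge \delta$.

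	(b) If the condition fails, Rosenthal's $\ell^1$-theorem \cite{Rosenthal} allows us to assume in addition that $(z_n)$ is weakly Cauchy. Then $z_n - z_{n+1} - 2 \cdot 4^{-n}u$ increases by~\eqref{eq:layers} and tends to $0$ weakly, but not in norm.

	Conversely, suppose that Dini's theorem for sequences fails. Then there is a decreasing weakly null sequence $(y_n)$ in $X_+$ with $\inf_n\norm{y_n} > 0$. By Mazur's theorem it has convex combinations $w_k$ with $\norm{w_k} \le 4^{-k}$. Choose $n_1 < n_2 < \dots$ with $y_{n_k} \le w_k$ and put $u := \sum_k 2^kw_k$. The vectors $x_k := 2^ky_{n_k}$ lie in $[0,u]$ and their norms tend to $\infty$. Their normalizations are weakly null, so the condition in~(b) fails.
\end{proof}

A space has the \emph{Levi property} if its order bounded increasing sequences converge in norm. In \cite[Open Problem~2.5]{Glueck} it is asked whether this follows, as in Banach lattices, once every increasing net with a supremum converges in norm. A well-known simplex space shows that it does not.

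\begin{example}
	\label{exa:oc}
	Endow $X := \{x \in c \mid \lim_n x(n) = \frac12(x(1) + x(2))\}$ with the sup norm and the pointwise order. Every increasing net that has a supremum in $X$ converges to it in norm, but $X$ does not have the Levi property.
\end{example}

\begin{proof}
	The sums $e_3 + \dots + e_n$ of canonical unit vectors increase, are dominated by $\one \in X$, and do not converge.

	Now let $(x_j)$ be a decreasing net with infimum $0$ in $X$, and put $y(n) := \inf_j x_j(n) \ge 0$. The vectors $y(1)(e_1 - e_2)$, $y(2)(e_2 - e_1)$ and $y(n)e_n$ for $n \ge 3$ belong to $X$ and are lower bounds of the net. So they are all $\le 0$, which gives $y = 0$. By the definition of $X$, the numbers $\lim_n x_j(n)$ decrease to $0$ as well. Dini's theorem on $\bbN \cup \{\infty\}$ now yields $\norm{x_j} \to 0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP}
C.~A. Akemann and G.~K. Pedersen, \emph{Complications of semicontinuity in $C^*$-algebra theory}, Duke Math. J. 40 (1973), 785--795.

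\bibitem{Alfsen}
E.~M. Alfsen, \emph{Compact convex sets and boundary integrals}, Springer, 1971.

\bibitem{AT}
C.~D. Aliprantis and R. Tourky, \emph{Cones and duality}, American Mathematical Society, 2007.

\bibitem{Bearden}
C.~A. Bearden, \emph{Hilbert $C^*$-modules over $\Sigma^*$-algebras}, arXiv:1605.06521 (2016).

\bibitem{Brown88}
L.~G. Brown, \emph{Semicontinuity and multipliers of $C^*$-algebras}, Canad. J. Math. 40 (1988), 865--988.

\bibitem{Brown14}
L.~G. Brown, \emph{Large $C^*$-algebras of universally measurable operators}, Q. J. Math. 65 (2014), 851--855.

\bibitem{Brown15}
L.~G. Brown, \emph{Some directed subsets of $C^*$-algebras and semicontinuity theory}, Proc. Amer. Math. Soc. 143 (2015), 3895--3899.

\bibitem{Glueck}
J. Gl\"uck, \emph{Increasing sequences in ordered Banach spaces -- new theorems and open problems}, arXiv:2409.19768 (2024).

\bibitem{Kuratowski}
C. Kuratowski, \emph{Sur une caract\'erisation des alephs}, Fund. Math. 38 (1951), 14--17.

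\bibitem{Pedersen72}
G.~K. Pedersen, \emph{Applications of weak* semicontinuity in $C^*$-algebra theory}, Duke Math. J. 39 (1972), 431--450.

\bibitem{PedersenBook}
G.~K. Pedersen, \emph{$C^*$-algebras and their automorphism groups}, Academic Press, 1979.

\bibitem{Rosenthal}
H.~P. Rosenthal, \emph{A characterization of Banach spaces containing $\ell^1$}, Proc. Nat. Acad. Sci. U.S.A. 71 (1974), 2411--2413.

\bibitem{Wehrung}
F. Wehrung, \emph{Non-measurability properties of interpolation vector spaces}, Israel J. Math. 103 (1998), 177--206.

\end{thebibliography}

\end{document}
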